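\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bW}{\mathbf W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title{A telescoping proof of the checkerboard theorem\\
for the energy of integral circulant graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Yang determined the integral circulant graph of maximum energy for
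every odd order $n$ with an odd number of prime factors, counted with
multiplicity, provided that the exponent of $3$ in $n$ is even. We give a
short, self-contained proof. For a prime power, the energy is a multiple of
the total variation of a sequence of subgroup averages. In these coordinates
the key inequality is a telescoping sum of squares. In a separate section we
use the same identity to allow every exponent of $3$ other than $1$. This
settles the remaining case of Rold\'an's conjecture for $n=p^2q^3$.
\end{abstract}

\section{Introduction}

Let $\D$ be a set of proper divisors of $n$. The associated \emph{integral
circulant graph} \cite{So} has vertex set $\Z/n\Z$, with $v,v'$ adjacent when
$\gcd(v-v',n)\in\D$. Its \emph{energy} $\E(n,\D)$ is the sum of the absolute
values of its adjacency eigenvalues. Write $\Omega(n)$ for the number of prime
factors of $n$, counted with multiplicity, and put
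\[
 d_k(p)=(2k+1)p^k+4\sum_{j=0}^{k-1}(-1)^{k-j}(j+1)p^j .
\]

\begin{theorem}[Jiang and Yang \cite{JY}]\label{thm:main}
Let $n=p_1^{a_1}\cdots p_m^{a_m}$, with distinct odd primes $p_\nu$ and
exponents $a_\nu\ge1$. Suppose that $\Omega(n)$ is odd, and that $p_\nu\ge5$
whenever $a_\nu$ is odd. Then every set $\D$ of proper divisors of $n$
satisfies
\[
 \E(n,\D)\le\frac12\Bigl(n+\prod_{\nu=1}^m d_{a_\nu}(p_\nu)\Bigr),
\]
with equality if and only if $\D$ is the checkerboard set
$\D^*=\{d\mid n:\Omega(d)\text{ is even}\}$.
\end{theorem}

\paragraph{Previous work.}
Sander and Sander \cite{SS} solved the maximum-energy problem for prime
powers, and Le and Sander \cite{LS} gave bounds for general $n$. Rold\'an
\cite[Conjecture~1.3]{R} conjectured that $\D^*$ is the unique maximiser for
$n=p^2q^3$, for all distinct odd primes $p,q$. Theorem~\ref{thm:main} gives
this for $q\ge5$.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one
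in \cite{JY}. It reduces the theorem to a ``semidefinite parity theorem'' for
one prime, and most of the work lies in proving that statement. This takes a
chain of matrix congruences, a block Schur-complement recurrence, a positivity
lemma for a family of ``tent polynomials'', and separate endpoint calculations
for odd and even exponents. A later paper \cite{JY2} uses path decompositions
and cuts for a complementary case: $n=p^aq^b$ with $a+b$ even and $p,q\ge5$.

\paragraph{What is new.}
We replace all of that matrix analysis by one identity
(Lemma~\ref{lem:key}). It follows by applying the formula for the variance of
two numbers twice and summing a telescoping series. The identity is the same
for all primes and exponents, and for $p\ge5$ the positivity of its
coefficients is just the inequality $2\cdot2<p$.

We keep the outer frame of \cite{JY}: write the energy in tensor form, pass to
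sign vectors, and tensor a contraction whose weights are read off from the
alternating vector. These steps are proved here too, so
Sections~\ref{sec:energy}--\ref{sec:proof} form a complete proof of
Theorem~\ref{thm:main} that uses no result from the papers above. Dividing by
the expected extremiser, as we do in Section~\ref{sec:identity}, is the
classical ground-state substitution familiar from Hardy inequalities.

The identity also shows exactly what goes wrong for odd powers of $3$. In
Section~\ref{sec:three}, which is not needed for Theorem~\ref{thm:main}, we
use this to prove the following extension.

\begin{theorem}\label{thm:three}
The conclusion of Theorem~\ref{thm:main} holds for every odd $n$ such that
$\Omega(n)$ is odd and the exponent of $3$ in $n$ is not $1$. In particular,
Rold\'an's conjecture holds for all pairs of distinct odd primes.
\end{theorem}

\section{Energy and subgroup averages}\label{sec:energy}

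Fix an odd prime power $p^k$ and put $t=1/p$. For
$y=(y_0,\dots,y_k)\in\R^{k+1}$ define
\begin{equation}\label{eq:h}
 h_0=y_0,\qquad h_i=t\,h_{i-1}+(1-t)\,y_i\quad(1\le i\le k),
\end{equation}
and let $A$ be the linear map
\[
 Ay=(h_0-h_1,\ h_1-h_2,\ \dots,\ h_{k-1}-h_k,\ h_k),
\]
with coordinates again numbered $0,\dots,k$.

For $n=\prod_\nu p_\nu^{a_\nu}$, let $\bA$ be the tensor product of the maps
$A$ belonging to the prime powers $p_\nu^{a_\nu}$. It acts on arrays indexed
by $\bi=(i_1,\dots,i_m)$ with $0\le i_\nu\le a_\nu$. Write
$p^{\bi}=\prod_\nu p_\nu^{i_\nu}$.

\begin{lemma}\label{lem:energy}
Let $x_{\bi}=1$ if $n/p^{\bi}\in\D$, and $x_{\bi}=0$ otherwise. Then
$\E(n,\D)=n\|\bA x\|_1$.
\end{lemma}

\begin{proof}
Identify an array $y$ with the function on $\Z/n\Z$ that equals $y_{\bi}$ on
the elements of order $p^{\bi}$. For a character $\chi$ of $\Z/n\Z$, put
$\hat y(\chi)=\sum_v y(v)\chi(v)$. Then $x$ is the indicator function of the
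neighbours of $0$, so the eigenvalues of the graph are the numbers
$\hat x(\chi)$. Exactly $\varphi(n/p^{\bi})$ characters have a kernel of order
$p^{\bi}$. It therefore suffices to show that each of them satisfies
\begin{equation}\label{eq:fourier}
 \varphi(n/p^{\bi})\,\hat y(\chi)=n\,(\bA y)_{\bi}\qquad\text{for all }y.
\end{equation}
Both sides are linear in $y$. When $y$ is a tensor product of vectors, both
factor over the primes by the Chinese remainder theorem. So we may assume
$n=p^k$.

Let $H_j$ be the subgroup of order $p^j$. By \eqref{eq:h}, $h_j$ is the
average of $y$ over $H_j$. Let $\ker\chi=H_i$. If $i=k$, then
$\hat y(\chi)=p^kh_k$, as required. If $i<k$, then $\chi$ sums to zero over
every $H_j$ with $j>i$. Hence it sums to $-p^i$ over $H_{i+1}\setminus H_i$,
and to zero over $H_{j+1}\setminus H_j$ for $j>i$. Thus
$\hat y(\chi)=p^i(h_i-y_{i+1})$, and
\[
 \varphi(p^{k-i})\,\hat y(\chi)=p^k(1-t)(h_i-y_{i+1})=p^k(h_i-h_{i+1}).
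 \qedhere
\]
\end{proof}

\section{The telescoping identity}\label{sec:identity}

We return to one prime power $p^k$. The alternating vector $s$, with
$s_i=(-1)^i$, has averages $h_i=(-1)^i\eta_i$, where
\begin{equation}\label{eq:eta}
 \eta_0=1,\qquad \eta_i=1-t(1+\eta_{i-1}).
\end{equation}
Since $t\le\frac13$, induction gives $0<\eta_i\le1$. Hence
$(As)_i=(-1)^iu_i$, with the positive weights
\[
 u_i=\eta_i+\eta_{i+1}=(1-t)(1+\eta_i)\quad(0\le i<k),\qquad u_k=\eta_k .
\]
Let $w_i=u_{k-i}$ be the same weights in reverse order, and let
$W=\sum_iu_i=\sum_iw_i$. The solution of \eqref{eq:eta} is
$\eta_i=1+2\sum_{l=1}^i(-t)^l$, so
\begin{equation}\label{eq:W}
 W=1+2\sum_{i=1}^k\eta_i
  =2k+1+4\sum_{l=1}^k(k-l+1)(-t)^l=\frac{d_k(p)}{p^k}.
\end{equation}

For a general $y\in\R^{k+1}$, divide its averages by those of $s$:
\[
 g_i=(-1)^ih_i/\eta_i .
\]
The map $y\mapsto g$ is linear and invertible, and it sends $s$ to
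$(1,\dots,1)$.

\begin{lemma}\label{lem:key}
For every $y\in\R^{k+1}$,
\begin{equation}\label{eq:key}
 \sum_{i=0}^k w_iy_i^2-\sum_{i=0}^k\frac{(Ay)_i^2}{u_i}
 =\sum_{i=1}^k\kappa_iR_i,
\end{equation}
where
\[
 \kappa_i=1-\frac{(1+\eta_{i-1})(1+\eta_{k-i})}{p},\qquad
 R_i=\frac{\eta_{i-1}\eta_i}{\eta_{i-1}+\eta_i}\,(g_i-g_{i-1})^2 .
\]
If $p\ge5$, or if $p=3$ and $k$ is even, then \eqref{eq:key} is nonnegative,
and it vanishes exactly when $y$ is a multiple of $s$.
\end{lemma}

\begin{proof}
Put $G_i=\eta_ig_i^2$. For $1\le i\le k$, the definitions give
\[
 (-1)^{i-1}(Ay)_{i-1}=\eta_{i-1}g_{i-1}+\eta_ig_i,\qquad
 (-1)^i(1-t)y_i=t\eta_{i-1}g_{i-1}+\eta_ig_i .
\]
The coefficients on the right add up to $u_{i-1}=(1-t)(1+\eta_{i-1})$ and to
$1-t$, respectively. Applying the variance formula
\[
 \frac{(\alpha X+\beta Y)^2}{\alpha+\beta}
 =\alpha X^2+\beta Y^2-\frac{\alpha\beta}{\alpha+\beta}(X-Y)^2
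\]
to each expression gives
\begin{align*}
 (Ay)_{i-1}^2/u_{i-1}&=G_{i-1}+G_i-R_i,\\
 (1-t)y_i^2&=tG_{i-1}+G_i-t(1+\eta_{i-1})R_i .
\end{align*}
Multiply the second line by $1+\eta_{k-i}$ and subtract the first. Since
$t(1+\eta_{k-i})=1-\eta_{k-i+1}$, the result is
\[
 w_iy_i^2-\frac{(Ay)_{i-1}^2}{u_{i-1}}
 =\bigl(\eta_{k-i}G_i-\eta_{k-i+1}G_{i-1}\bigr)+\kappa_iR_i .
\]
Sum over $i=1,\dots,k$. The brackets telescope to
$G_k-\eta_kG_0=(Ay)_k^2/u_k-w_0y_0^2$, which proves \eqref{eq:key}.

If $p\ge5$, then $(1+\eta_{i-1})(1+\eta_{k-i})\le2\cdot2<p$. If $p=3$, then
$\eta_j=\frac12\bigl(1+(-\frac13)^j\bigr)$, which is less than $\frac12$ for
odd $j$. For even $k$, one of $i-1$ and $k-i$ is odd, so the product is less
than $\frac32\cdot2=p$. In both cases every $\kappa_i$ is positive. Hence
\eqref{eq:key} is nonnegative, and it vanishes exactly when $g$ is constant,
that is, when $y$ is a multiple of $s$.
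\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\bs,\bu,\bw$ be the tensor products of the vectors $s,u,w$ belonging to
the prime powers $p_\nu^{a_\nu}$. Thus $\bs_{\bi}=(-1)^{i_1+\dots+i_m}$ and
$(\bA\bs)_{\bi}=\bs_{\bi}\bu_{\bi}$. By \eqref{eq:W}, the entries of $\bu$,
and those of $\bw$, add up to
\[
 \bW=\frac1n\prod_\nu d_{a_\nu}(p_\nu).
\]

For each prime put $B=\diag(u)^{-1/2}A\diag(w)^{-1/2}$.
Lemma~\ref{lem:key} says that the eigenvalues of $B^{\mathsf T}B$ lie in
$[0,1]$, and that $1$ is a simple eigenvalue with eigenvector
$\diag(w)^{1/2}s$. Eigenvalues multiply under tensor products, so the same is
true of the tensor product of these matrices, with eigenvector
$\diag(\bw)^{1/2}\bs$. In other words, every real array $y$ satisfies
\begin{equation}\label{eq:tensor}
 \sum_{\bi}\frac{(\bA y)_{\bi}^2}{\bu_{\bi}}\le\sum_{\bi}\bw_{\bi}y_{\bi}^2,
 \qquad\text{with equality only if }y\in\R\bs .
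\end{equation}
If $y$ has entries $\pm1$, the right side equals $\bW$. The left side is at
least $\|\bA y\|_1^2/\bW$ by Cauchy--Schwarz. So every sign array $y$
satisfies
\begin{equation}\label{eq:sign}
 \|\bA y\|_1\le\bW,\qquad\text{with equality only if }y=\pm\bs .
\end{equation}

Now take $x$ as in Lemma~\ref{lem:energy} and put $y=2x-\one$, where $\one$ is
the all-one array. Each $A$ sends $(1,\dots,1)$ to $(0,\dots,0,1)$. Hence
$\bA\one$ has the entry $1$ at $\ba=(a_1,\dots,a_m)$ and is zero elsewhere.
Therefore
\[
 \frac2n\,\E(n,\D)=\|\bA\one+\bA y\|_1\le1+\|\bA y\|_1\le1+\bW,
\]
which is the required bound.

Equality forces $y=\pm\bs$. Since $n\notin\D$, we have $y_{\mathbf 0}=-1$, so
in fact $y=-\bs$. This says that $d\in\D$ exactly when $\Omega(n/d)$ is odd.
As $\Omega(n)$ is odd, it means $\D=\D^*$.

Conversely, $\D^*$ contains $1$ but not $n$, and it gives $y=-\bs$. Then
$\|\bA y\|_1=\bW$ and $(\bA y)_{\ba}=\bu_{\ba}>0$, so both inequalities above
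are equalities. \qed

\begin{remark}
Lemma~\ref{lem:key} does not use that $p$ is prime. In the notation of
\cite{JY}, the symmetric matrix $T_k(p)$ is $p^kA$ with its columns reversed,
and $\Delta_k(p)=p^k\diag(u)$. The lemma thus says that
$\Delta_k^{-1/2}T_k\Delta_k^{-1/2}$ is a contraction that preserves the norm
only on the line through $\Delta_k^{1/2}s$. This is the content of their
semidefinite parity theorem. Their tent polynomials are the quantities
$p^k\kappa_i$.
\end{remark}

\section{An extension: odd powers of 3}\label{sec:three}

Let $p=3$ and let $k\ge3$ be odd. Now $\kappa_1$ and $\kappa_k$ are negative,
but only slightly. We compensate for $\kappa_1$ by using that $y$ is a sign
vector, and for $\kappa_k$ by using the slack in Cauchy--Schwarz. This is in
the spirit of adding triangle inequalities to the semidefinite relaxation of a
cut problem.

\begin{lemma}\label{lem:three}
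For $p=3$ and odd $k\ge3$, there is a quadratic form $Q$ on $\R^{k+1}$ such
that
\begin{enumerate}
\item[(a)] $Q(y)\le W$ for all $y\in\{\pm1\}^{k+1}$, with equality only if
$y=\pm s$;
\item[(b)] $\|Ay\|_1^2\le W\,Q(y)$ for all $y\in\R^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_i=g_i-g_{i-1}$ and $\mu_i=\eta_{i-1}\eta_i/(\eta_{i-1}+\eta_i)$, so
that $R_i=\mu_ie_i^2$. From $\eta_j=\frac12(1+(-\frac13)^j)$ we get
\[
 \tfrac13\le\eta_j\le\tfrac59\quad(j\ge1),\qquad
 \tfrac16\le\mu_i<\tfrac5{18}\quad(i\ge1),\qquad
 \kappa_1=\kappa_k=-3^{-k}.
\]
For $1<i<k$ we have $\kappa_i\ge11\cdot3^{-k}$. Indeed,
$\kappa_2=\frac{11}{27}$ if $k=3$, and
$\kappa_i\ge1-\frac13(\frac{14}9)^2=\frac{47}{243}$ if $k\ge5$. With
$\eps=\frac5{18}\,3^{-k}<\frac1{97}$, it follows that
\begin{equation}\label{eq:coeff}
 \kappa_1\mu_1>-\eps,\qquad \kappa_k\mu_k>-\eps,\qquad
 \kappa_i\mu_i\ge\tfrac{33}5\eps\quad(1<i<k).
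\end{equation}
Define
\[
 S(y)=\sum_{i=0}^k\frac{(Ay)_i^2}{u_i},\qquad
 Q(y)=S(y)-\eps\bigl(e_k^2-\tfrac{32}9e_{k-1}^2\bigr).
\]

(a) Every sign vector satisfies $|e_1|\le\frac53|e_2|$. To see this, assume by
symmetry that $y_0=1$. If $y_1=-1$, then $e_1=0$. If $y_1=1$, then $g_0=1$,
$g_1=-3$ and $g_2\ge-\frac35$, so $e_1=-4$ and $e_2\ge\frac{12}5$. Now
\eqref{eq:key} and \eqref{eq:coeff} give
\begin{align*}
 W-Q(y)&=\sum_{i=1}^k\kappa_i\mu_ie_i^2+\eps e_k^2-\tfrac{32}9\eps e_{k-1}^2\\
 &\ge\bigl(\tfrac{33}5-\tfrac{25}9-\tfrac{32}9\bigr)\eps\sum_{1<i<k}e_i^2
   +(\kappa_k\mu_k+\eps)\,e_k^2 .
\end{align*}
Both coefficients in the last line are positive, so $Q(y)\le W$. Equality
forces $e_2=\dots=e_k=0$, hence also $e_1=0$, and so $y=\pm s$.

(b) Put $v_i=(-1)^i(Ay)_i/u_i$ and $M=\|Ay\|_1/W$. Define $\sigma\ge0$ by
\[
 \sigma^2=\sum_iu_i(|v_i|-M)^2=S(y)-\|Ay\|_1^2/W .
\]
Every $u_i$ is at least $\frac13$, so $(|v_i|-|v_j|)^2\le6\sigma^2$ for all
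$i,j$. For $i<k$, the number $v_i$ is the mean of $g_i$ and $g_{i+1}$ with
weights $\eta_i$ and $\eta_{i+1}$, while $v_k=g_k$. Since
$\eta_{k-2}<\eta_{k-1}$, we have $|g_{k-1}-v_{k-2}|\le\frac12|e_{k-1}|$.

Also, $v_{k-1}$ lies between $g_{k-1}$ and $g_k$, at distance at least
$\frac38|e_k|$ from each. One of these two numbers, say $\gamma$, satisfies
$\gamma v_{k-1}\ge0$. As $\gamma$ is within $\frac12|e_{k-1}|$ of $v_{k-2}$ or
of $v_k$,
\[
 \tfrac38|e_k|\le|\gamma-v_{k-1}|=\bigl||\gamma|-|v_{k-1}|\bigr|
 \le\sqrt6\,\sigma+\tfrac12|e_{k-1}| .
\]
Squaring and using $(X+Y)^2\le2X^2+2Y^2$ gives
$e_k^2-\frac{32}9e_{k-1}^2\le\frac{256}3\sigma^2$. Since
$\frac{256}3\eps<1$, we conclude that $Q(y)\ge S(y)-\sigma^2=\|Ay\|_1^2/W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Theorem~\ref{thm:main}, we may assume that $n=3^kn'$ with $k\ge3$ odd and
$3\nmid n'$. It suffices to prove \eqref{eq:sign}, because the argument after
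it uses only that $n$ and $\Omega(n)$ are odd.

Let $A,s,W$ belong to $3^k$, and let $\bA',\bs',\bu',\bw',\bW'$ belong to
$n'$; the latter all equal $1$ if $n'=1$. Inequality \eqref{eq:tensor} holds
for $n'$, since its proof does not use the parity of $\Omega$. View a sign
array $y$ as a family of vectors $y^j\in\{\pm1\}^{k+1}$, where $j$ runs over
the indices for $n'$. Put $z^j=\sum_l\bA'_{jl}\,y^l$, so that
$\|\bA y\|_1=\sum_j\|Az^j\|_1$.

By Lemma~\ref{lem:three}(b), $Q$ is positive semidefinite, so
$Q=\sum_r\ell_r^2$ for some linear forms $\ell_r$. Applying \eqref{eq:tensor}
to each array $(\ell_r(y^j))_j$ and summing over $r$ gives
$\sum_jQ(z^j)/\bu'_j\le\sum_j\bw'_jQ(y^j)$. Together with Cauchy--Schwarz and
Lemma~\ref{lem:three}, this yields
\[
 \|\bA y\|_1^2
 \le\bW'\sum_j\frac{\|Az^j\|_1^2}{\bu'_j}
 \le W\bW'\sum_j\frac{Q(z^j)}{\bu'_j}
 \le W\bW'\sum_j\bw'_jQ(y^j)
 \le(W\bW')^2=\bW^2 .
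\]
Suppose that equality holds. By (a), $y^j=\xi_js$ for some signs $\xi_j$. By
(b), $Q(s)>0$, so $\ell_r(s)\ne0$ for some $r$. Equality in \eqref{eq:tensor}
for the array $\ell_r(s)\,\xi$ forces $\xi=\pm\bs'$. Hence $y=\pm\bs$, which
proves \eqref{eq:sign}.
\end{proof}

We make no claim about orders that are divisible by $3$ but not by $9$.

\begin{thebibliography}{9}

\bibitem{JY}
J.~Jiang and C.~Yang,
\emph{Ramanujan transforms and maximum energy of odd-total-exponent integral
circulants}, arXiv:2608.29523 (2026).

\bibitem{JY2}
J.~Jiang and C.~Yang,
\emph{Maximum energy of integral circulant graphs with same-parity exponents},
arXiv:2610.36883 (2026).

\bibitem{LS}
T.~A. Le and J.~W. Sander,
\emph{Extremal energies of integral circulant graphs via multiplicativity},
Linear Algebra Appl. \textbf{437} (2012), 1408--1421.

\bibitem{R}
D.~G. Rold\'an,
\emph{Graph energy maximisation for integral circulant graphs of order
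$n=p^2q^3$}, arXiv:2604.09491 (2026).

\bibitem{SS}
J.~W. Sander and T.~Sander,
\emph{The exact maximal energy of integral circulant graphs with prime power
order}, Contrib. Discrete Math. \textbf{8} (2013), no.~2, 19--40.

\bibitem{So}
W.~So, \emph{Integral circulant graphs},
Discrete Math. \textbf{306} (2006), 153--158.

\end{thebibliography}

\end{document}
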